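# The exact constants in the rate of convergence in Strassen's law of the iterated logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grill and Talagrand proved in 1992 that the rate of convergence in Strassen's functional law of the iterated logarithm is of order $(\log\log t)^{-2/3}$. We determine the constant. It is given by an explicit formula and equals $0.832\ldots$. We also find the constant in Finkelstein's law for empirical processes, and we identify the lower limit studied by Grill and by Griffin and Kuelbs. All three results follow from an exact formula for the law of the Brownian taut string on a finite interval.

## 1. Introduction and results

### 1.1. What was known

Let $W$ be a Wiener process, let $L=L(t)=\log\log t$, and put

$$\mathcal K=\Big\{h:\ h(0)=0,\ \int_0^1h'^2\le1\Big\},\qquad d(t)=\operatorname{dist}\Big(\frac{W(t\,\cdot)}{\sqrt{2tL}},\,\mathcal K\Big).$$

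Distances are taken in the uniform norm on $[0,1]$. Strassen [17] proved that $d(t)\to0$ almost surely, and Bolthausen [2] gave a rate. Grill [6] and Talagrand [18] independently found the true order:

$$0<\limsup_{t\to\infty}L^{2/3}d(t)<\infty\quad\text{a.s.}$$

Grill [5] and Griffin and Kuelbs [4] showed that

$$0<\liminf_{t\to\infty}L\,d(t)\le \pi/8\quad\text{a.s.}$$

To my knowledge, neither constant has been determined.

As Lifshits and Setterqvist observe [12, §7.1], both statements concern the *taut string*. This is the minimizer $h$ in

$$I(T,r)^2=\min\Big\{\int_0^Th'^2:\ h(0)=0,\ \sup_{[0,T]}|h-W|\le r\Big\}.$$

Write $I(T)=I(T,1)$. By scaling, $I(T,r)$ has the law of $I(T/r^2)$.

It is proved in [12] that $I(T)^2/T$ converges to a constant. Schertzer [16] found a renewal structure and a central limit theorem. Lifshits and Podchishchailov [11] showed that the constant is $\pi^2/24$ and found the limiting distribution of the slope.

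These results describe typical behaviour, whereas the two constants above are governed by rare events. The upper limit involves energies of order $T^3$, and it depends on the *second* term in the logarithm of their probability.

### 1.2. The rate in Strassen's law

Let $k_0=1.19967\ldots$ be the positive root of $k\tanh k=1$, and let $E_0=k_0^2/2$. For $E>E_0$ put

$$A(E)=\int_{k_0}^{\sqrt{2E}}\sqrt{\frac{k^2+1-2k\coth 2k}{2E-k^2}}\;dk,\qquad
c_*=\min_{E>E_0}\frac{\sqrt{2E/3}}{(4A(E))^{1/3}}. \tag{1}$$

Numerical quadrature gives $c_*\approx0.832$, attained near $E=1.74$. The decimal values are not used in the proofs.

**Theorem 1.** *Almost surely,*

$$\limsup_{t\to\infty}\,(\log\log t)^{2/3}\,d(t)=c_*.$$

*The same holds with $W$ replaced by a linearly interpolated random walk whose i.i.d. steps have mean $0$, variance $1$ and a finite moment of some order greater than $2$.*

*If $\alpha_n$ is the uniform empirical process and $\mathcal K^\circ=\{h\in\mathcal K:h(1)=0\}$ is Finkelstein's set, then almost surely*

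$$\limsup_{n\to\infty}\,(\log\log n)^{2/3}\operatorname{dist}\Big(\frac{\alpha_n}{\sqrt{2\log\log n}},\,\mathcal K^\circ\Big)=2^{-1/3}c_*.$$

See [19] for earlier work on clustering rates of empirical processes.

Theorem 1 follows from a sharp tail estimate. Let $W^\circ(s)=W(s)-sW(T)/T$ be the Brownian bridge on $[0,T]$. Define its taut string and $I^\circ(T)$ as above, with $W^\circ$ in place of $W$ and the extra condition $h(T)=0$. For $x>0$ set

$$S(x)=\min_{E>E_0}\Big[E-\tfrac32\big(xA(E)\big)^{2/3}\Big].$$

**Theorem 2.** *For every $x>0$, as $T\to\infty$,*

$$\log\mathbb P\big(I(T)>xT^{3/2}\big)=-\tfrac12x^2T^3+S(x)\,T+o(T),$$

$$\log\mathbb P\big(I^\circ(T)>xT^{3/2}\big)=-\tfrac12x^2T^3+S(2x)\,T+o(T).$$

Equivalently, if $R=x\varepsilon^{-3}$ and $\varepsilon\to0$, then

$$\mathbb P\big(\operatorname{dist}(W,R\mathcal K)>\varepsilon\big)=\exp\big\{-R^2/2+\varepsilon^{-2}(S(x)+o(1))\big\}.$$

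Talagrand's bound [18] on this probability has the form $\exp\{-R^2/2-cR\varepsilon+C\varepsilon^{-2}\}$.

### 1.3. The law of the taut string

Let $\mu_j=\pi^2j^2/8$. For $t>0$ define

$$f_{\pm1}(t)=t\sum_{j\ge1}(\pm1)^{j-1}\mu_je^{-\mu_jt},\qquad
f_0(t)=t\sum_{j\ge1}\sqrt{\mu_j}\,\sin\frac{\pi j}2\,e^{-\mu_jt},\qquad
b(t)=\sqrt2\sum_{j\text{ odd}}e^{-\mu_jt}.$$

A *configuration* $\omega$ consists of an integer $n\ge1$, times $0<s_1<\dots<s_n<T$, and nonzero reals $\xi_1,\dots,\xi_n$. Put $s_0=0$, $s_{n+1}=T$, $\sigma_0=0$, and

$$t_i=s_i-s_{i-1},\qquad\sigma_i=\operatorname{sign}\xi_i,\qquad|\xi|=\sum_i|\xi_i|,\qquad u_\omega=\sum_i\xi_i\mathbf 1_{[0,s_i)}.$$

Define a measure on configurations by

$$M_T(d\omega)=e^{-|\xi|}\;b(t_{n+1})\prod_{i=1}^nf_{\sigma_{i-1}\sigma_i}(t_i)\;ds\,d\xi. \tag{2}$$

The subscript of $f$ is the product of the two signs. Let $M_T^\circ$ be the same measure with $b$ replaced by $\sqrt{2\pi/T}\,f_0$.

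**Theorem 3.** *Let $u=h'$ be the slope of the taut string of $W$ on $[0,T]$, with $r=1$. Almost surely, either $u=0$ or $u=u_\omega$ for a unique configuration $\omega$, and*

$$\mathbb P(d\omega)=\exp\Big(-\frac12\int_0^Tu_\omega^2\Big)\,M_T(d\omega).$$

*For the bridge, the same holds with $M_T^\circ$ in place of $M_T$ and $u_\omega-T^{-1}\int_0^Tu_\omega$ in place of $u_\omega$.*

This is a two-sided counterpart of Groeneboom's description [7] of the concave majorant of Brownian motion.

### 1.4. The lower limit

For $q>-\mu_1$ let $\kappa_\epsilon(q)=\int_0^\infty e^{-qt}f_\epsilon(t)\,dt$, where $\epsilon\in\{0,\pm1\}$. In particular,

$$\kappa_\pm(q)=\sum_{j\ge1}(\pm1)^{j-1}\frac{\mu_j}{(\mu_j+q)^2}.$$

These are elementary functions; see (9).

**Theorem 4.** *For each $\theta\ge0$ there is exactly one $\gamma=\gamma(\theta)<\pi^2/8$ for which the system*

$$F_\pm(\lambda)\mp F_\pm'(\lambda)=\kappa_+(q)F_\pm(\lambda)+\kappa_-(q)F_\mp(\lambda),\qquad q=\tfrac12(1+\theta)\lambda^2-\gamma, \tag{3}$$

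*has a positive solution on $\mathbb R$ vanishing at $\pm\infty$. For every $y>0$,*

$$\lim_{T\to\infty}\frac1T\log\mathbb P\big(I(T)^2\le yT\big)=-J(y),\qquad J(y)=\sup_{\theta\ge0}\Big[\gamma(\theta)-\frac{\theta y}2\Big]. \tag{4}$$

*Almost surely,*

$$\liminf_{t\to\infty}\,(\log\log t)\,d(t)=c_{**}:=\Big(\sup_{\theta\ge0}\frac{\gamma(\theta)}{2(1+\theta)}\Big)^{1/2}.$$

I do not have a closed form for the eigenvalue $\gamma(\theta)$ when $\theta>0$.

Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Proof of Theorem 3

We discretize the constraint. The problem becomes the projection of a Gaussian vector onto a polytope, which we decompose by faces as in Steiner's formula.

### Step 1. Discretization

Let $N$ be a power of $2$ and let $\delta=T/N$. Let $u^N$ be the optimal slope when $|h-W|\le1$ is imposed only at multiples of $\delta$.

The sets of admissible slopes are closed and convex in $L^2[0,T]$, and they decrease to the original, nonempty, admissible set. For $N'>N$ the projection inequality gives

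$$\|u^{N'}-u^N\|^2\le\|u^{N'}\|^2-\|u^N\|^2.$$

Also $\|u^N\|\le\|u\|$. Hence $u^N$ converges in $L^2$, and its limit is $u$.

The function $u^N$ equals a constant $u_j$ on $((j-1)\delta,j\delta)$. Put $u_{N+1}=0$ and

$$Y_j=W(j\delta)-\delta(u_1+\dots+u_j),\qquad\zeta_j=u_j-u_{j+1}.$$

The derivative of half the energy with respect to $h(j\delta)$ is $\zeta_j$. So the necessary and sufficient conditions for optimality are

$$|Y_j|\le1,\qquad Y_j=\operatorname{sign}\zeta_j\ \text{ whenever }\zeta_j\ne0\qquad(1\le j\le N).$$

Pairs $(Y,\zeta)$ satisfying these conditions are therefore in bijection with vectors $(W(j\delta))_{j}\in\mathbb R^N$.

### Step 2. The discrete law

Up to a null set, $\mathbb R^N$ splits into cells. A cell is indexed by the grid times $s_1<\dots<s_n$ at which $\zeta\neq0$ and by the signs $\sigma_i$ of $\zeta$ at those times. It is parametrized affinely by the nonzero values $\xi_i$ of $\zeta$ and by the values $Y_j\in(-1,1)$ at the other grid times.

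We have

$$W(s_i)-W(s_{i-1})=\sigma_i-\sigma_{i-1}+t_i(\xi_i+\dots+\xi_n).$$

Every other coordinate $W(j\delta)$ equals $Y_j$ plus a function of $\xi$. The Jacobian of the parametrization is thus $t_1\cdots t_n$.

Let $\varphi_\delta$ be the $N(0,\delta)$ density. Summation by parts gives $\sum_j u_j(Y_j-Y_{j-1})=\sum_j Y_j\zeta_j=|\xi|$. Therefore

$$\prod_j\varphi_\delta(Y_j-Y_{j-1}+\delta u_j)=e^{-\|u^N\|^2/2-|\xi|}\prod_j\varphi_\delta(Y_j-Y_{j-1}).$$

Consider the random walk with step density $\varphi_\delta$. Let $G_m(x,y)$ be its $m$-step density from $x$ to $y$, with all intermediate positions in $(-1,1)$. Let $H_m$ be the probability that, started from $1$, its next $m$ positions lie in $(-1,1)$, with $H_0=1$. Integrating out the free $Y_j$ shows that the discrete configuration has law

$$e^{-\|u_\omega\|^2/2-|\xi|}\;H_{t_{n+1}/\delta}\prod_{i=1}^nt_i\,G_{t_i/\delta}(\sigma_{i-1},\sigma_i)\;d\xi. \tag{5}$$

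### Step 3. The kernels

Let $\sigma,\sigma'\in\{\pm1\}$. We claim that, for $t=m\delta$,

$$tG_m(\sigma,\sigma')\le C\delta t^{-1/2},\qquad tG_m(0,\sigma)\le C\delta^{1/2},\qquad H_m\le\delta^{1/2}(t+\delta)^{-1/2}. \tag{6}$$

We also claim that, as $\delta\to0$ and $m\delta\to t>0$,

$$\delta^{-1}tG_m(\sigma,\sigma')\to f_{\sigma\sigma'}(t),\qquad\delta^{-1/2}tG_m(0,\sigma)\to f_0(t),\qquad\delta^{-1/2}H_m\to b(t). \tag{7}$$

By Sparre Andersen's formula, the walk stays strictly on a given side of its starting point for $l$ steps with probability $\binom{2l}l4^{-l}$. This is at most $(l+1)^{-1/2}$ and is asymptotic to $(\pi l)^{-1/2}$.

Split the $m$ steps into blocks of lengths $l$, $m-2l$, $l$, where $l=\lfloor m/3\rfloor$, and reverse the last block. Each outer block that starts on the boundary has total mass at most $(l+1)^{-1/2}$. The middle kernel is at most $Ct^{-1/2}$. This proves (6).

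For (7), let $p_t(x,y)$ be the transition density of Brownian motion killed outside $(-1,1)$, and let $\partial$ denote the inward derivative at $\pm1$. We use two invariance principles.

* The walk conditioned to stay positive converges to the Brownian meander [1, 8].
* Brownian motion started at $\varepsilon\downarrow0$ and conditioned to stay positive up to time $t$ converges to the same meander [3]. The conditioning event has probability asymptotic to $\varepsilon\sqrt{2/(\pi t)}$.

The maximum of the meander has no atoms. Comparing the two normalizations gives the weak convergence

$$\delta^{-1/2}G_l(\sigma,y)\,dy\ \longrightarrow\ 2^{-1/2}\,\partial p_t(\sigma,y)\,dy\quad\text{on }(-1,1),\qquad\text{as }l\delta\to t.$$

The middle kernel is a Gaussian density times the probability that a Brownian bridge lies in $(-1,1)$ at the grid times. It is bounded, and it converges to $p_{t/3}$ locally uniformly on $(-1,1)^2$. By the Chapman–Kolmogorov equation, the three limits in (7) exist and equal

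$$\tfrac t2\,\partial\partial p_t(\sigma,\sigma'),\qquad\tfrac t{\sqrt2}\,\partial p_t(0,\sigma),\qquad\tfrac1{\sqrt2}\int_{-1}^1\partial p_t(\sigma,y)\,dy.$$

Inserting $p_t(x,y)=\sum_je^{-\mu_jt}\sin\frac{\pi j(x+1)}2\sin\frac{\pi j(y+1)}2$ gives (7).

These representations show that $f_0,f_{\pm1},b$ are continuous and strictly positive. By (6) for $t\le1$, and by the series for $t\geq 1$, all four functions are at most $Ct^{-1/2}e^{-t}$. Moreover $f_0$ is bounded.

### Step 4. Passage to the limit

Subtract from each of $t_1,\dots,t_n$ in (5) an independent uniform variable on $(0,\delta)$. The perturbed configuration has a density. By (7), this density converges pointwise to the one in Theorem 3. By (6), it is bounded by $C^ne^{-|\xi|}\prod_{i=2}^{n+1}t_i^{-1/2}$. (The perturbation of $t_{n+1}$ costs at most a factor $\sqrt n$.) Since

$$\int\prod_{i=2}^{n+1}t_i^{-1/2}\,ds=\frac{(\pi T)^{n/2}}{\Gamma(1+n/2)}, \tag{8}$$

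this bound is integrable and summable over $n$. So the laws converge in total variation.

The perturbation changes $u^N$ by at most $\sqrt{n\delta}\,|\xi|$ in $L^2$, which tends to $0$ in probability. Together with Step 1, this identifies the law of $u$.

### Step 5. The bridge

Repeat the argument for $W$ with the extra constraint $h(T)=W(T)$. The resulting slope is the slope of the bridge string plus $W(T)/T$.

Now $Y_N=0$, and the last slope $\lambda=u_N$ is a free real parameter. The slope is $u_\omega+\lambda$. The Jacobian gains a factor $t_{n+1}$, and $H$ is replaced by $G(\sigma_n,0)$.

If $\bar u$ is the mean of $u_\omega$, then $\|u_\omega+\lambda\|^2=\|u_\omega-\bar u\|^2+T(\lambda+\bar u)^2$. Integrating over $\lambda$ gives the factor $\sqrt{2\pi/T}$. Steps 3 and 4 apply unchanged. ∎

## 3. Exponential moments of $M_T$

For $q=k^2/2$ we have the classical expansions

$$k\tanh k=2\sum_{j\text{ odd}}\frac q{q+\mu_j},\qquad k\coth k=1+2\sum_{j\text{ even}}\frac q{q+\mu_j}.$$

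Differentiating in $q$ gives

$$1-\kappa_+-\kappa_-=\tanh k\,\Big(\tanh k-\frac1k\Big),\qquad1-\kappa_++\kappa_-=\coth k\,\Big(\coth k-\frac1k\Big). \tag{9}$$

The product of these two expressions is

$$P(k)=\Big(\tanh k-\frac1k\Big)\Big(\coth k-\frac1k\Big)=\frac{k^2+1-2k\coth2k}{k^2}.$$

Both factors of $P$ have positive derivative. The first vanishes at $k_0$ and the second is positive. So $P$ maps $[k_0,\infty)$ onto $[0,1)$, with $P'>0$. For $|p|<1$ define

$$\Lambda(p)=k^2/2,\qquad\text{where }P(k)=p^2,\ k\ge k_0.$$

Then $\Lambda$ is a smooth function of $p^2$ with positive derivative, $\Lambda(0)=E_0$, and $\Lambda(p)\to\infty$ as $|p|\to1$.

At $q=\Lambda(p)$, (9) gives $1-\kappa_+>0$ and $(1-\kappa_+)^2-p^2=\kappa_-^2>0$. Hence the numbers $\psi_\pm(p)=\sqrt{1-\kappa_+\pm p}$ are positive and have product $\kappa_-$. It follows that

$$\frac1{1-\sigma p}\sum_{\sigma'=\pm1}\kappa_{\sigma\sigma'}(\Lambda(p))\,\psi_{\sigma'}(p)=\psi_\sigma(p),\qquad\sigma=\pm1. \tag{10}$$

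**Lemma 5.** *For $p\in C[0,1]$ with $\|p\|_\infty<1$, put*

$$Z_T(p)=\int\exp\Big(\sum_ip(s_i/T)\,\xi_i\Big)\,dM_T.$$

*Then $T^{-1}\log Z_T(p)\to\int_0^1\Lambda(p(s))\,ds$. Moreover, for $0\le\vartheta<1$ and $T\ge1$,*

$$\int e^{n+\vartheta|\xi|}\,dM_T\le e^{C_\vartheta T}. \tag{11}$$

*Both statements also hold for $M_T^\circ$.*

*Proof.* Of $b$ we use only that it is continuous, positive and at most $Ct^{-1/2}e^{-t}$. The same is true of $f_0$, and the factor $\sqrt{2\pi/T}$ is harmless. So the proof covers $M_T^\circ$ too.

By (8), the integral in (11) is at most $\sum_n(C\sqrt T)^n/\Gamma(1+n/2)$. This proves (11).

For $s\ge0$ write $p_s=p(\min(s/T,1))$, and define

$$(\mathcal N\phi)_\sigma(s)=\frac1{1-\sigma p_s}\sum_{\sigma'}\int_0^\infty f_{\sigma\sigma'}(t)\,\phi_{\sigma'}(s+t)\,dt,\qquad\beta_\sigma(s)=\frac{b(T-s)\mathbf 1_{s<T}}{1-\sigma p_s}.$$

Integrating out the $\xi_i$ gives

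$$Z_T(p)=\sum_\sigma\int_0^Tf_0(s)\,U_\sigma(s)\,ds,\qquad U=\sum_{j\ge0}\mathcal N^j\beta.$$

For $0<|\eta|<E_0$ consider the test function

$$\Phi_\sigma(s)=\psi_\sigma(p_s)\exp\int_s^T\big(\Lambda(p_z)+\eta\big)\,dz.$$

The function $p$ is uniformly continuous, the $f_{\pm1}$ are integrable, and $\Lambda+\eta>0$. Hence, uniformly in $s$ as $T\to\infty$,

$$\frac{(\mathcal N\Phi)_\sigma(s)}{\Phi_\sigma(s)}=\frac{\sum_{\sigma'}\kappa_{\sigma\sigma'}(\Lambda(p_s)+\eta)\,\psi_{\sigma'}(p_s)}{(1-\sigma p_s)\,\psi_\sigma(p_s)}+o(1). \tag{12}$$

The $\kappa_\pm$ are strictly decreasing. By (10), the fraction on the right is uniformly below $1$ if $\eta>0$, and uniformly above $1$ if $\eta<0$.

*Upper bound.* Take $\eta>0$. For some $\epsilon>0$ and all large $T$ we have $\mathcal N\Phi\le(1-\epsilon)\Phi$. The function $\mathcal N\beta$ is bounded uniformly in $T$ and is supported in $[0,T]$, so $\mathcal N\beta\le C\Phi$. Therefore $U\le\beta+C\Phi/\epsilon$, and

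$$Z_T(p)\le C\exp\Big(T\int_0^1(\Lambda(p)+\eta)\Big).$$

*Lower bound.* Take $\eta<0$. There are $\epsilon,\ell>0$ such that, for large $T$, we have $\mathcal N\Phi\ge(1+\epsilon)\Phi$ even when the integral defining $\mathcal N$ is restricted to $t\le\ell$.

Let $\iota$ be the infimum of $U_\sigma(s)/\Phi_\sigma(s)$ over $\sigma$ and $0\le s\le T-1$. It is finite by the upper bound, and positive because $U\ge\beta$.

For $T-1-\ell\le s\le T-1$, the inequality $U\geq\beta$ shows that the ratio is at least a constant $c$ independent of $T$. For smaller $s$, the inequality $U\ge\mathcal NU$ shows that it is at least $(1+\epsilon)\iota$. Thus $\iota\ge\min(c,(1+\epsilon)\iota)$, which forces $\iota\ge c$. Integrating over $0\le s\le1$ gives

$$Z_T(p)\ge c\exp\Big(T\int_0^1(\Lambda(p)+\eta)\Big).$$

Letting $\eta\to0$ completes the proof. ∎

## 4. Proof of Theorem 2

### The function $A$

For $E>E_0$ let $p_E\in(0,1)$ solve $\Lambda(p_E)=E$. Substituting $p=\sqrt{P(k)}$ and integrating by parts shows that the function in (1) is

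$$A(E)=\int_0^{p_E}\sqrt{2(E-\Lambda(p))}\;dp. \tag{13}$$

The map $p\mapsto\sqrt{\Lambda(p)-E_0}$ is a smooth diffeomorphism of $[0,1)$ onto $[0,\infty)$. Using it as the variable of integration shows that $A$ is smooth, that $A(E)\sim c(E-E_0)$ as $E\downarrow E_0$, and that

$$A'(E)=\int_0^{p_E}\frac{dp}{\sqrt{2(E-\Lambda(p))}}. \tag{14}$$

Also $A(E)\le\sqrt{2E}$. Consequently the minima defining $c_*$ and $S(x)$ are attained in $(E_0,\infty)$.

### Notation

We treat the two cases together.

* For $W$, let $\nu=1$, $M=M_T$, and let $\Pi$ be the identity on $L^2[0,1]$.
* For the bridge, let $\nu=2$, $M=M_T^\circ$, and let $\Pi$ be the projection onto functions of mean zero.

Put $R=xT^{3/2}$ and $v(s)=u_\omega(Ts)/T$ for $0\le s\le1$. The square root of the energy is $I=T^{3/2}\|\Pi v\|$. By Theorem 3,

$$\mathbb P(I>R)=\int_{\{I>R\}}e^{-I^2/2}\,dM. \tag{15}$$

If $g\in L^2[0,1]$ and $G(s)=\int_0^sg$, then

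$$T\langle g,v\rangle=\sum_iG(s_i/T)\,\xi_i. \tag{16}$$

If $|\xi|\le BT$, then $v$ is bounded by $B$ and has total variation at most $B$. So $v$ lies in a compact set $V_B\subset L^2[0,1]$ that does not depend on $T$.

### Upper bound

By (15), $\mathbb P(I>R)\le e^{-R^2/2}M(\|\Pi v\|>x)$. By (11), $M(|\xi|>BT)\le e^{(C-B/2)T}$.

Fix $0<x'<x$ and $E>E_0$. By compactness, finitely many half-spaces $\{\langle g,v\rangle>x'\}$, with $g=\Pi g$ and $\|g\|=1$, cover $\{v\in V_B:\|\Pi v\|\ge x\}$.

For one such $g$, choose $\theta>0$ so that $p=\theta G$ satisfies $\|p\|_\infty=p_E$. Put $D=\int_0^1(E-\Lambda(p))$. Markov's inequality, (16) and Lemma 5 give

$$\limsup_{T\to\infty}\frac1T\log M(\langle g,v\rangle>x')\le E-D-\theta x'.$$

The function $|p|$ travels from $0$ to $p_E$, and when $\nu=2$ it also returns to $0$. By (13) and the Cauchy–Schwarz inequality (the Modica–Mortola device),

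$$\nu A(E)\le\int_0^1|p'|\sqrt{2(E-\Lambda(p))}\le\theta\sqrt{2D}.$$

By the inequality of arithmetic and geometric means,

$$D+\theta x'\ge\frac{\nu^2A(E)^2}{2\theta^2}+\frac{\theta x'}2+\frac{\theta x'}2\ge\frac32\big(\nu x'A(E)\big)^{2/3}.$$

This bound does not depend on $g$ or $B$. Let $B\to\infty$, then $x'\uparrow x$, and then minimize over $E$. We obtain

$$\log\mathbb P(I>R)\le-R^2/2+S(\nu x)T+o(T).$$

### Lower bound

*The optimal tilt.* Let $E$ attain the minimum in $S(\nu x)$, and write $A=A(E)$ and $A'=A'(E)$. Stationarity in $E$ says that

$$\nu^2x^2A'^3=A,\qquad\text{or equivalently}\qquad A/A'=(\nu xA)^{2/3}.$$

Put $\tau=\nu A'$, and let $p$ solve

$$p''=-\tau^2\Lambda'(p),\qquad p(0)=0,\qquad p'(0)=\tau\sqrt{2(E-E_0)}.$$

Then $p'^2=2\tau^2(E-\Lambda(p))$, so $|p|\le p_E<1$. By (14), $p$ reaches $p_E$ at time $A'/\tau=1/\nu$. Hence $p'(1)=0$ if $\nu=1$, and $p(1)=0$ if $\nu=2$. By (13), $\int_0^1p'^2=\nu\tau A$.

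Define

$$v_*(s)=\int_s^1\Lambda'(p)=\frac{p'(s)-p'(1)}{\tau^2}.$$

In both cases $\Pi v_*=p'/\tau^2$ and $\Pi p'=p'$. Therefore $\|\Pi v_*\|^2=\nu A/\tau^3=x^2$, and

$$\int_0^1\Lambda(p)-\langle p',v_*\rangle=\Big(E-\frac A{2A'}\Big)-\frac A{A'}=S(\nu x). \tag{17}$$

*Concentration under the tilt.* Let $Q_T$ be the probability measure $Z_T(p)^{-1}e^{T\langle p',v\rangle}M$. For $g\in L^2$ and small real $\theta$, Lemma 5 gives

$$\frac1T\log\int e^{\theta T\langle g,v\rangle}\,dQ_T\ \longrightarrow\ \int_0^1\big(\Lambda(p+\theta G)-\Lambda(p)\big).$$

The limit is differentiable at $\theta=0$, with derivative $\int_0^1\Lambda'(p)G=\langle g,v_*\rangle$. By Chernoff's bound, $\langle g,v\rangle\to\langle g,v_*\rangle$ in $Q_T$-probability.

By (11) with $\vartheta>\|p\|_\infty$, there is $B$ such that $Q_T(n+|\xi|\le BT)\to1$. The weak and norm topologies agree on the compact set $V_B\cup\{v_*\}$. So for each $\eta\in(0,\frac12)$ the event

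$$\Omega=\{n+|\xi|\le BT,\ \|v-v_*\|\le\eta x\}$$

has $Q_T$-probability tending to $1$. By Lemma 5 and (17),

$$M(\Omega)\ge\exp\big\{T\big(S(\nu x)-C\eta-o(1)\big)\big\}, \tag{18}$$

with $C$ independent of $\eta$. On $\Omega$ we have $|I-R|\le\eta R$.

*Moving the mass into a thin shell.* The factor $e^{-I^2/2}$ in (15) varies on a much larger scale than $e^{T}$, so we need mass very close to $I=R$.

Fix $n$ and the times $s_i$. Then $I$ is a norm of $\xi\in\mathbb R^n$. Use polar coordinates $\xi=\rho\hat\xi$ with $\rho=I$. The functions $f$ and $b$ in (2) depend on $\xi$ only through its signs. So along each ray, the density of $M$ is proportional to $\rho^{n-1}e^{-\rho|\hat\xi|}$.

If the ray meets $\Omega$, then $n\le BT$ and $R|\hat\xi|\le2BT$. On such a ray, the density varies by a factor of at most $e^{CB\eta T}$ over $|\rho-R|\le\eta R$. Integrating over these rays gives, for large $T$,

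$$M(R<I<R+R^{-1})\ge\frac{e^{-CB\eta T}}{2\eta R^2}\,M(\Omega).$$

On this shell $e^{-I^2/2}\ge e^{-R^2/2-2}$. Combine this with (15) and (18), and let $\eta\to0$. ∎

## 5. Lower deviations of the energy

This section proves Theorem 4 except for its almost sure statement. Put

$$\gamma_T(\theta)=-\frac1T\log\mathbb E\,e^{-\theta I(T)^2/2},\qquad\theta\ge0.$$

This function is nondecreasing in $\theta$. For $T\ge1$,

$$0\le\gamma_T(\theta)\le-\frac1T\log\mathbb P\big(\sup\nolimits_{[0,T]}|W|\le1\big)\le C.$$

### Step 1. Gluing

We adapt a construction from [12, §2.3]. Fix $T_0\ge1$ and $\delta\in(0,1)$. Take $m=\lceil(1+\delta)^2T/T_0\rceil$ consecutive periods, each of length $T_0+1$.

In each period, start on the path of $W$ and follow the taut string of its increments for time $T_0$. Then return linearly to the path during the last unit of time. The energies $X_1,\dots,X_m$ of the strings are independent copies of $I(T_0)^2$.

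Consider the event that, during each of the $m$ unit intervals, $W$ stays within $\delta$ of its value at the start of that interval. This event is independent of the $X_i$ and has probability $c_\delta^m$, where $c_\delta>0$. On it,

$$I\big((1+\delta)^2T,\,1+\delta\big)^2\le X_1+\dots+X_m+4m. \tag{19}$$

The left side has the law of $I(T)^2$. Hence

$$\limsup_{T\to\infty}\gamma_T(\theta)\le(1+\delta)^2\big(\gamma_{T_0}(\theta)+C_{\delta,\theta}/T_0\big).$$

Take the lower limit as $T_0\to\infty$, and then let $\delta\to0$. This shows that $\bar\gamma(\theta)=\lim_T\gamma_T(\theta)$ exists.

Define $\bar J$ from $\bar\gamma$ as in (4). It is finite and convex, hence continuous on $(0,\infty)$. Chernoff's bound gives the upper bound in (4), with $\bar J$ in place of $J$.

For the lower bound, let $0<y'<y/(1+\delta)^2$. For large $T_0$, and then large $T$, (19) gives

$$\mathbb P(I(T)^2\le yT)\ge c_\delta^m\,\mathbb P(X_1+\dots+X_m\le my'T_0).$$

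By Cramér's theorem,

$$\liminf_{T\to\infty}\frac1T\log\mathbb P(I(T)^2\le yT)\ge-(1+\delta)^2\Big(\sup_{\theta\ge0}\big[\gamma_{T_0}(\theta)-\theta y'/2\big]+\frac{C_\delta}{T_0}\Big).$$

The supremum may be restricted to $\theta\le2C/y'$. By monotonicity in $\theta$, it is approximated uniformly in $T_0$ by a maximum over a finite grid. It therefore tends to $\bar J(y')$ as $T_0\to\infty$. Letting $\delta\to0$ and $y'\uparrow y$ proves (4) with $\bar J$.

It remains to identify $\bar\gamma$.

### Step 2. The eigenvalue

Fix $\theta$. For $\gamma<\mu_1$ put $q(\lambda)=\frac12(1+\theta)\lambda^2-\gamma$. On pairs of continuous functions vanishing at infinity, define

$$(\mathcal T_\gamma F)_\sigma(\lambda)=\sum_{\sigma'=\pm1}\int_0^\infty e^{-z}\,\kappa_{\sigma\sigma'}\big(q(\lambda+\sigma z)\big)\,F_{\sigma'}(\lambda+\sigma z)\,dz.$$

For such $F$, system (3) is equivalent to $\mathcal T_\gamma F=F$.

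The operator $\mathcal T_\gamma$ is positive and norm-continuous in $\gamma$. It maps the unit ball to functions that are uniformly Lipschitz and vanish uniformly at infinity, so it is compact. Its spectral radius $\varrho(\gamma)$ is therefore continuous in $\gamma$. Clearly $\varrho(\gamma)\to0$ as $\gamma\to-\infty$.

Testing on $F_-(\lambda)=F_+(-\lambda)=(\lambda(1-\lambda))_+$ gives

$$\varrho(\gamma)\ge e^{-2}\int_0^1\kappa_-(q(\lambda))\,\lambda(1-\lambda)\,d\lambda>0.$$

Since $\kappa_-(q)\ge\mu_1(\mu_1+q)^{-2}-C$, this tends to infinity as $\gamma\uparrow\mu_1$.

By the Krein–Rutman theorem, $\mathcal T_\gamma$ has a nonnegative eigenfunction $F^\gamma$ with eigenvalue $\varrho(\gamma)$. Its adjoint has a nonnegative eigenmeasure $m_\gamma$ with the same eigenvalue. Applying $\mathcal T_\gamma$ twice shows that $F^\gamma$ is strictly positive.

Pairing with $m_\gamma$ shows that every strictly positive eigenfunction has eigenvalue $\varrho(\gamma)$. For $\gamma'<\gamma$, pairing the strict inequality $\mathcal T_\gamma F^{\gamma'}>\mathcal T_{\gamma'}F^{\gamma'}$ with $m_\gamma$ gives $\varrho(\gamma)>\varrho(\gamma')$.

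Thus (3) has a positive solution vanishing at infinity for exactly one value $\gamma(\theta)<\mu_1$, namely the root of $\varrho(\gamma)=1$.

### Step 3. Identification

In Theorem 3, use the slopes $\lambda_i=\xi_i+\dots+\xi_n$ as variables. The energy is then $\sum_it_i\lambda_i^2$. Integrating over all the lengths $t_1,\dots,t_{n+1}$ gives, for $\gamma<\mu_1$,

$$\int_0^\infty e^{\gamma T}\,\mathbb E\big[e^{-\theta I(T)^2/2};\,u\ne0\big]\,dT=\Big(\int_0^\infty e^{\gamma t}b(t)\,dt\Big)\sum_{j\ge0}\sum_\sigma(\mathcal T_\gamma^j\Psi)_\sigma(0),$$

where

$$\Psi_\sigma(\lambda)=\int_0^\infty e^{-z}\kappa_0\big(q(\lambda+\sigma z)\big)\,dz.$$

The function $\Psi$ is continuous, strictly positive and vanishes at infinity. The prefactor is finite, and so is the contribution of the event $\{u=0\}$.

If $\gamma<\gamma(\theta)$, the series converges, because $\varrho(\gamma)<1$.

Now let $\gamma(\theta)<\gamma<\mu_1$. Choose a continuous, compactly supported cutoff $0\le\chi\le1$ such that $\chi\mathcal T_\gamma$ is close enough to $\mathcal T_\gamma$ in norm to have spectral radius $\varrho'>1$. The Krein–Rutman theorem gives a nonzero, compactly supported $F\ge0$ with $\mathcal T_\gamma F\ge\varrho'F$. Since $\Psi\ge cF$ and $\sum_\sigma(\mathcal T_\gamma F)_\sigma(0)>0$, the series diverges.

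Hence $\bar\gamma(\theta)=\gamma(\theta)$, and (4) is proved. ∎

*Remark.* We must have $\gamma(0)=0$. Indeed, (9) shows directly that $F_\pm(\lambda)=\lambda e^{\mp\lambda}/\sinh2\lambda$ solves (3) with $\theta=\gamma=0$. This is an independent check on the kernels $f_{\pm1}$ in Theorem 3.

## 6. The almost sure statements

Let $X_t$ be either $W(t\,\cdot)/\sqrt{2tL}$ or $\mathbb K(t,\cdot)/\sqrt{2tL}$. Here $\mathbb K$ is a Kiefer process: a $C[0,1]$-valued Brownian motion whose value at time $1$ is a Brownian bridge. The following blocking argument is standard.

**Lemma 6.** *Let $D:C[0,1]\to\mathbb R$ be Lipschitz, let $0<a\le1$, and let $c\in\mathbb R$.*

1. *If $\mathbb P(L^aD(X_t)>c)\le e^{-L}L^{-5}$ for large $t$, then $\limsup L^aD(X_t)\le c$ a.s.*
2. *If $\mathbb P(L^aD(X_t)\ge c)\ge e^{-L}$ for large $t$, then $\limsup L^aD(X_t)\ge c$ a.s.*

*Proof.* For part 1 take $t_j=\exp(j/\log^3j)$, and for part 2 take $t_j=j^j$. In both cases $L_j=L(t_j)\sim\log j$.

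Consider $W$ first. By Fernique's theorem and the Borel–Cantelli lemma, the Hölder norms of exponent $2/5$ of the functions $X_{t_j}$ are almost surely bounded.

In part 1, $t_j/t_{j-1}=1+O(L_j^{-3})$. Hence

$$\sup_{t_{j-1}\le t\le t_j}\|X_t-X_{t_j}\|_\infty=O(L_j^{-6/5})=o(L_j^{-a}). \tag{20}$$

Since $\sum_je^{-L_j}L_j^{-5}<\infty$, the claim follows from the Borel–Cantelli lemma.

In part 2, put

$$X_j'(s)=\frac{W(t_{j-1}+s(t_j-t_{j-1}))-W(t_{j-1})}{\sqrt{2(t_j-t_{j-1})L_j}}.$$

These functions are independent, and $X'_j$ has the law of $X_{t_j}$. Since $t_{j-1}/t_j\le1/j$, we have $\|X_j'-X_{t_j}\|_\infty=O(j^{-2/5})$. Since $\sum_je^{-L_j}=\infty$, the second Borel–Cantelli lemma gives the claim.

For $\mathbb K$, Lévy's inequality and Fernique's theorem give, almost surely,

$$\|\mathbb K(t_j)\|_\infty=O\big(\sqrt{t_j\log j}\big),\qquad\sup_{t_{j-1}\le t\le t_j}\|\mathbb K(t)-\mathbb K(t_j)\|_\infty=O\big(\sqrt{(t_j-t_{j-1})\log j}\big).$$

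The same two error bounds follow, with $\mathbb K(t_j)-\mathbb K(t_{j-1})$ as the numerator of $X_j'$. ∎

**Proof of Theorem 1.** For $c>0$ put $T=L^{1/3}/(2c^2)$, so that $\sqrt{2L}=4c^3T^{3/2}$. By scaling and Theorem 2,

$$\mathbb P\big(L^{2/3}d(t)>c\big)=\mathbb P\big(I(T)>4c^3T^{3/2}\big)=\exp\Big\{-L+\frac{S(4c^3)+o(1)}{2c^2}\,L^{1/3}\Big\}.$$

The quantity $E-\frac32(4c^3A(E))^{2/3}$ has the same sign as $\sqrt{2E/3}\,(4A(E))^{-1/3}-c$. Since the minimum defining $S$ is attained, $S(4c^3)$ is positive for $c<c_*$ and negative for $c>c_*$. Lemma 6, with $a=2/3$ and $D=\operatorname{dist}(\cdot,\mathcal K)$, gives the first assertion.

For the Kiefer process and $\mathcal K^\circ$, the same calculation has $S(8c^3)$ in place of $S(4c^3)$. The threshold is therefore $2^{-1/3}c_*$.

By (20), restricting $t$ to the integers changes neither upper limit. Finally, we use strong approximation [9, 10, 13]. A standardized random walk with a finite moment of order $p>2$ can be coupled to $W$ with error $o(n^{1/p})$ almost surely. The empirical process can be coupled to $\mathbb K$ so that $\|\sqrt n\,\alpha_n-\mathbb K(n)\|_\infty=O(\log^2n)$ almost surely. Both errors are negligible here. ∎

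**End of the proof of Theorem 4.** For $c>0$ put $T=L/(2c^2)$. By scaling and (4),

$$\mathbb P\big(L\,d(t)\le c\big)=\mathbb P\big(I(T)^2\le4c^2T\big)=\exp\big\{-L-\big(J(4c^2)-2c^2+o(1)\big)T\big\}.$$

Here

$$J(4c^2)-2c^2=\sup_{\theta\ge0}\big[\gamma(\theta)-2c^2(1+\theta)\big].$$

This is positive for $c<c_{**}$. For $c>c_{**}$ it is at most $2(c_{**}^2-c^2)<0$. Lemma 6, with $a=1$ and $D=-\operatorname{dist}(\cdot,\mathcal K)$, completes the proof. ∎

For the one-sided theory to which Theorem 3 corresponds, see also [14, 15].
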